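\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{frontmatter}

\title{Deformed phase space SUSY cosmology with a closed superalgebra and a general potential.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct nilpotent supercharges for scalar field and phantom cosmology with noncommuting coordinates and momenta. The deformation enters the spinor algebra, and closure reduces to an ordinary differential equation. For the scalar field we prove that this equation has a global solution for every smooth non-negative potential. For a constant potential we solve the SUSY constraints of both models.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The $\Lambda$CDM model describes the acceleration of the Universe but does not explain it. One alternative to a cosmological constant is a scalar field \cite{ratra} or a phantom field \cite{caldwell}. In these models, as in inflation, the physics is determined by the potential. A modification of gravity at short distances is therefore most useful if it can be formulated for a general potential.

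Supersymmetry (SUSY) provides one such modification. In quantum cosmology it replaces the Wheeler-DeWitt (WDW) equation by first order constraints \cite{macias}. These can be obtained from the supercharges of SUSY quantum mechanics \cite{witten}, with a superpotential that solves the Euclidean Hamilton-Jacobi equation \cite{graham,bene} (see \cite{moniz} for a review). Noncommutativity provides another. It was introduced in minisuperspace in \cite{gor}, and deformations of both coordinates and momenta were applied to the scalar field in \cite{scalar} and to the phantom field in \cite{phantom}.

The two ideas were combined by L\'opez-Pic\'on, Sabido and Yee-Romero \cite{source}. They took a constant potential, coupled the supercharges minimally to a constant magnetic field, and solved the resulting WDW equation for the phantom field. The method was recently applied to the Schwarzschild interior \cite{bh}. Neither work solves the quantum model with an indefinite kinetic term. Moreover, as we will see, minimally coupled supercharges are not nilpotent. Closed algebras are known in noncommutative quantum mechanics, but each has a cost. In \cite{ghosh} the second supercharge is the first one multiplied by the chirality matrix, and fermion number is not conserved. In \cite{das} all products $\psi_k\psi_l$ of the fermionic variables are required to vanish. In \cite{lsz} the usual fermions are kept, and the magnetic field is then fixed by the superpotential.

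The purpose of this paper is to obtain a closed $N=2$ algebra with conserved fermion number, independent deformation parameters and a general potential. We also require its bosonic part to be exactly the deformed Hamiltonian. The construction uses a fermionic metric with an antisymmetric part. Such metrics appear in the quasicomplex sigma models of Ivanov and Smilga \cite{ivanov}, and in the SUSY factorization of second order operators of H\'erau, Hitrik and Sj\"ostrand \cite{hhs}. We also use the known relation between superpotentials and the cosmological Hamilton-Jacobi equation \cite{salopek,skenderis}. The new results are the closure conditions on the deformed phase space, their quantization to all orders in $\hbar$, and the proof that they can be satisfied.

In section 2 we set up the bosonic model. In section 3 we derive and solve the closure conditions, and then find the wave functions. Section 4 contains the conclusions.

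\section{The Bosonic Model}

Consider a flat Friedmann-Robertson-Walker universe with scale factor $a$ and lapse $N$, and a field $\varphi$ with a smooth real potential $V$. In units $8\pi G=1$ the Lagrangian is
\begin{equation}
L=-\frac{3a\dot a^2}{N}+a^3\left(\epsilon\frac{\dot\varphi^2}{2N}-NV(\varphi)\right),
\end{equation}
with $\epsilon=1$ for the scalar field and $\epsilon=-1$ for the phantom field. Define $r^2=8a^3/3$, $\chi=\sqrt{3/8}\,\varphi$ and $U(\chi)=3V/4$. The coordinates $q^\mu=(x,y)$ are $(r\sinh\chi,r\cosh\chi)$ for the scalar field and $(r\sin\chi,r\cos\chi)$ for the phantom field, so $r^2=y^2-\epsilon x^2$. Up to an overall sign, the Hamiltonian constraint is
\begin{equation}
2H_0=G^{\mu\nu}P_\mu P_\nu-r^2U(\chi),\qquad G^{\mu\nu}={\rm diag}(-\epsilon,1).
\end{equation}
The minisuperspace is the simply connected region $r>0$, $\chi\in I$, where $I$ is an interval. For the phantom field $x,y$ are local coordinates on it.

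Following \cite{scalar,phantom,source}, we introduce
\begin{equation}\label{shift}
\hat x=x+\frac\theta2P_y,\quad \hat y=y-\frac\theta2P_x,\quad \hat P_x=P_x-\frac\beta2y,\quad \hat P_y=P_y+\frac\beta2x,
\end{equation}
with Poisson brackets
\begin{equation}
\{\hat x,\hat y\}=-\theta,\quad \{\hat P_x,\hat P_y\}=-\beta,\quad \{\hat q^\mu,\hat P_\nu\}=\kappa\,\delta^\mu_\nu,\qquad \kappa=1+\frac{\theta\beta}{4}.
\end{equation}
Throughout we assume $\theta\beta\neq\pm4$. Then $\kappa\ne0$, and the brackets are nondegenerate because
\begin{equation}
\Delta\equiv\kappa^2-\theta\beta=(1-\theta\beta/4)^2>0 .
\end{equation}
The deformed Hamiltonian is $H_{nc}=H_0(\hat q,\hat P)$.

In the quantum theory, functions of $\hat q$ multiply with the Moyal product
\begin{equation}
f\star g=f\exp\left[-\frac{i\hbar\theta}{2}\left(\overleftarrow{\partial_x}\overrightarrow{\partial_y}-\overleftarrow{\partial_y}\overrightarrow{\partial_x}\right)\right]g ,
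\end{equation}
and $[f,\hat P_\mu]=i\hbar\kappa\,\partial_\mu f$, $[\hat P_x,\hat P_y]=-i\hbar\beta$. By an operator we mean a formal power series in $\hbar$ whose coefficients are smooth in $\hat q$ and polynomial in $\hat P$. Powers of $\hbar$ are counted at fixed $\hat q$ and $\hat P$. For $\theta=0$, or for polynomial functions, the Moyal series terminates.

For a constant potential $V=\Lambda$ it is convenient to use the commuting variables (the ``C-frame''). Let $\omega^2=-3\Lambda/4$ and $\zeta=1-\epsilon\omega^2\theta^2/4$, and assume $\zeta\neq0$. Substituting Eq.(\ref{shift}) gives $H_{nc}=\zeta H_C$, where
\begin{equation}\label{HC}
2H_C=G^{\mu\nu}P_\mu P_\nu+B(xP_y+\epsilon yP_x)+\Omega^2r^2,\qquad
B=\frac{\beta-\epsilon\omega^2\theta}{\zeta},\quad \Omega^2=\frac{\omega^2-\epsilon\beta^2/4}{\zeta}.
\end{equation}
Up to an overall sign these are the deformed Hamiltonians of \cite{source}. Notice that $H_C$ is again of the form $H_{nc}$, with
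\begin{equation}\label{replace}
(\theta,\beta,U)\to(0,B,U_C),\qquad U_C=-\Omega^2-\frac{\epsilon B^2}{4}=\frac{3\Lambda\Delta}{4\zeta^2}.
\end{equation}
Results for $\theta=0$ therefore apply also to the constant potential with $\theta\neq0$.

\section{The SUSY Model}

The wave function depends on two Grassmann variables, $\Psi=\psi_0+\psi_\mu\Theta^\mu+\psi_2\Theta^x\Theta^y$. We look for operators $Q$ and $\bar Q$ that raise and lower the fermion number by one and satisfy
\begin{equation}\label{algebra}
Q^2=\bar Q^2=0,\qquad Q\bar Q+\bar QQ=2H_S,\qquad H_S=H_{nc}\mathbb I+O(\hbar).
\end{equation}
These relations imply $[Q,H_S]=[\bar Q,H_S]=0$. The $O(\hbar)$ terms contain the fermionic couplings. In the commutative case the standard solution is \cite{graham,bene}
\begin{equation}\label{standard}
Q=\Theta^\mu(P_\mu+i\partial_\mu\phi),\qquad \bar Q=\bar\Theta^\mu(P_\mu-i\partial_\mu\phi),
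\end{equation}
with $\bar\Theta^\mu=G^{\mu\nu}\partial/\partial\Theta^\nu$ and $G^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi=-r^2U$. The prescription of \cite{source,bh} is to replace $P_\mu$ by $P_\mu+\mathcal A_\mu$. This gives
\begin{equation}
Q^2=-i\hbar\,(\partial_x\mathcal A_y-\partial_y\mathcal A_x)\,\Theta^x\Theta^y .
\end{equation}
For a nonzero magnetic field $Q$ is then not nilpotent. It is not conserved either, since $2[Q,H_S]=[Q^2,\bar Q]\neq0$.

Let us instead allow the spinor algebra to be deformed. We take
\begin{equation}\label{ansatz}
Q=\Theta^\mu A_\mu+O(\hbar),\qquad \bar Q=\bar\Theta^\mu\bar A_\mu+O(\hbar),\qquad \bar\Theta^\mu=h^{\mu\nu}\frac{\partial}{\partial\Theta^\nu},
\end{equation}
where $A_\mu=\hat P_\mu-F_\mu$ and $\bar A_\mu=\hat P_\mu-\bar F_\mu$. Here $F_\mu$, $\bar F_\mu$ and the invertible matrix $h^{\mu\nu}$ are smooth complex functions of $\hat q$. The corrections may contain terms cubic in the fermions. We call the model {\it Hermitian} if $\bar F=F^*$ and $h^\dagger=h$. From now on we omit the hats on the coordinates. We will also use the block diagonal matrix $K={\rm diag}(1,h,\det h)$, acting on $(\psi_0,\psi_\mu,\psi_2)$. It is the change of Grassmann variables induced by $h$, so at each point
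\begin{equation}\label{K}
K^{-1}\frac{\partial}{\partial\Theta^\mu}K=\bar\Theta^\mu .
\end{equation}

We first find the conditions that Eq.(\ref{algebra}) imposes. Write $A_\mu+\hbar a_\mu+\dots$ for the components of $Q$ acting on $\psi_0$, and $A_\mu+\hbar\tilde a_\mu+\dots$ for those acting on the one fermion sector. The term of order $\hbar$ in $Q^2=0$ is
\begin{equation}
i\{A_x,A_y\}+(a_y-\tilde a_y)A_x-(a_x-\tilde a_x)A_y=0 .
\end{equation}
This is a polynomial identity in $\hat P$, so we may evaluate it at the complex point $\hat P=F$. The bracket does not depend on $\hat P$, and therefore it vanishes. The same argument applied to $K\bar QK^{-1}$ gives $\{\bar A_x,\bar A_y\}=0$. The remaining relations in Eq.(\ref{algebra}) are equivalent to the classical identity
\begin{equation}\label{factor}
h^{\mu\nu}\bar A_\mu A_\nu=2H_{nc},
\end{equation}
so $H_{nc}$ vanishes at $\hat P=F$ and at $\hat P=\bar F$. Thus both $F$ and $\bar F$ must solve
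\begin{equation}\label{HJ}
\kappa(\partial_xF_y-\partial_yF_x)+\{F_x,F_y\}=\beta,\qquad G^{\mu\nu}F_\mu F_\nu=r^2U .
\end{equation}
This is the Hamilton-Jacobi equation of the deformed phase space.

Now write $F=v+iw$ and $\bar F=v-iw$. Contracting with $G^{\mu\nu}$, Eq.(\ref{HJ}) gives $v\cdot w=0$ and $v^2-w^2=r^2U$. The terms of Eq.(\ref{factor}) quadratic in $\hat P$ require $h^{\mu\nu}=G^{\mu\nu}+i\lambda\varepsilon^{\mu\nu}$ for some function $\lambda$, where $\varepsilon^{xy}=-\varepsilon^{yx}=1$. Expanding in $\hat P-v$ we then find
\begin{equation}
h^{\mu\nu}\bar A_\mu A_\nu-2H_{nc}=2(\hat P_\mu-v_\mu)\left(\lambda\varepsilon^{\mu\nu}w_\nu-G^{\mu\nu}v_\nu\right).
\end{equation}
Given Eq.(\ref{HJ}), the factorization Eq.(\ref{factor}) is therefore equivalent to
\begin{equation}\label{h}
h^{\mu\nu}=G^{\mu\nu}+i\lambda\varepsilon^{\mu\nu},\qquad G^{\mu\nu}v_\nu=\lambda\varepsilon^{\mu\nu}w_\nu .
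\end{equation}
The second equation implies $v^2=-\epsilon\lambda^2w^2$, and we obtain
\begin{equation}\label{det}
\det h=-\epsilon-\lambda^2,\qquad r^2U=\epsilon\,w^2\det h .
\end{equation}

If we kept the usual spinor algebra, we would have $\lambda=0$ and $v=0$. Then Eq.(\ref{HJ}) would force $\beta=\theta\det(\partial_\mu w_\nu)$, a tuning of the type found in \cite{lsz}. With $\lambda$ free there is no such restriction. Suppose that $F$ solves Eq.(\ref{HJ}) and is {\it nowhere real}, and take $\bar F=F^*$. Then $w$ never vanishes, and in two dimensions $v\cdot w=0$ determines a unique smooth real $\lambda$ satisfying Eq.(\ref{h}). By Eq.(\ref{det}), $h$ is always invertible for the scalar field, and it is invertible for the phantom field wherever $V\neq0$.

We next show that these conditions are sufficient in the quantum theory. For any potential, Eq.(\ref{HJ}) is compatible with $F_\mu$ being homogeneous of degree one in $r$, and we restrict to such $F$ and $\bar F$. The Moyal commutator of $F_x$ and $F_y$ contains higher derivative terms, which we must cancel order by order. Define the vector fields $D_\mu f=\{f,A_\mu\}=\kappa\partial_\mu f-\{f,F_\mu\}$ and the functions
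\begin{equation}
X=\kappa x-\theta F_y,\qquad Y=\kappa y+\theta F_x .
\end{equation}
Using $\{x,f\}=-\theta\partial_yf$, $\{y,f\}=\theta\partial_xf$ and Eq.(\ref{HJ}), we get $D_yX=D_xY=0$ and
\begin{equation}
D_xX=D_yY=\kappa^2-\theta\left[\kappa(\partial_xF_y-\partial_yF_x)+\{F_x,F_y\}\right]=\Delta .
\end{equation}
In particular $dX$ and $dY$ are everywhere independent. The vector fields $XD_x+YD_y$ and $\Delta\,r\partial_r$ agree on $X$ and $Y$, so they are equal. Hence, for any function $R$,
\begin{equation}\label{euler}
D_x(XR)+D_y(YR)=\Delta\,(2+r\partial_r)R .
\end{equation}

Let $\mathsf A_\mu=A_\mu-\sum_{n\geq1}\hbar^{2n}F^{(n)}_\mu$ and $F^{(0)}=F$. Only even powers of $\hbar$ occur in $[\mathsf A_x,\mathsf A_y]/i\hbar$. The term of order zero vanishes by Eq.(\ref{HJ}), and the coefficient of $\hbar^{2n}$ is
\begin{equation}\label{ordern}
D_xF^{(n)}_y-D_yF^{(n)}_x+R_n .
\end{equation}
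Here $R_n$ collects the Moyal terms with $2l+1$ derivatives on each of $F^{(n_1)}_x$ and $F^{(n_2)}_y$, where $n_1+n_2+l=n$ and $n_1,n_2<n$. Assume by induction that $F^{(k)}$ has degree $1-4k$ for $k<n$. Then $R_n$ has degree $2-4n_1-4n_2-2(2l+1)=-4n$. By Eq.(\ref{euler}), the choice
\begin{equation}\label{recursion}
F^{(n)}_x=-\frac{YR_n}{(4n-2)\Delta},\qquad F^{(n)}_y=\frac{XR_n}{(4n-2)\Delta}
\end{equation}
makes Eq.(\ref{ordern}) vanish. It has degree $1-4n$, which completes the induction and gives $[\mathsf A_x,\mathsf A_y]=0$. The expansion is in powers of $\hbar^2/a^6$. All the corrections vanish if $\theta=0$ or if $F$ is linear.

We construct $\bar{\mathsf A}_\mu$ from $\bar F$ in the same way. The supercharges are
\begin{equation}\label{charges}
Q=\Theta^\mu\mathsf A_\mu,\qquad 
\bar Q=K^{-1}\left(\bar{\mathsf A}_x\frac{\partial}{\partial\Theta^x}+\bar{\mathsf A}_y\frac{\partial}{\partial\Theta^y}\right)K .
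\end{equation}
Now $K^{-1}$ is the Moyal inverse, which exists as a power series because $K$ is invertible at each point. Both operators are of first order in the momenta, and both are nilpotent. By Eq.(\ref{K}) they have the form of Eq.(\ref{ansatz}), so Eq.(\ref{factor}) gives the rest of Eq.(\ref{algebra}). In a Hermitian model $\bar F^{(n)}=F^{(n)*}$, since the recursion has real coefficients. Then $\bar Q$ is the formal adjoint of $Q$ for the product $\int dx\,dy\,\Psi_1^\dagger K\Psi_2$. This product is indefinite for the scalar field, as it already is in the commutative theory.

It remains to find nowhere real solutions of Eq.(\ref{HJ}). A homogeneous $F$ can be written as
\begin{equation}
F_\mu dq^\mu=u(\chi)\,r\,dr+s(\chi)\,r^2d\chi,\qquad F_x=sy-\epsilon ux,\quad F_y=uy-sx .
\end{equation}
Shifts of $\chi$ are linear maps of unit determinant, so it is enough to evaluate Eq.(\ref{HJ}) at $x=0$. There $\partial_xF_x=s'-\epsilon u$, $\partial_yF_x=s$, $\partial_xF_y=u'-s$ and $\partial_yF_y=u$. With $\vartheta=\theta/\kappa$ and $b=\beta/\kappa$ we obtain
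\begin{equation}\label{ode}
u^2-\epsilon s^2=U,\qquad u'-2s=b+\vartheta\,(us'-su'-\epsilon U).
\end{equation}
For $\theta=\beta=0$ and $u=3\mathcal H/2$ this is the familiar equation $V=3\mathcal H^2-2\epsilon(d\mathcal H/d\varphi)^2$ \cite{salopek,skenderis}. After differentiating the first equation, we have a linear system for $u'$ and $s'$ with determinant $\vartheta U-\epsilon s$. Where this is nonzero we call the system regular. At regular points the usual theorems on existence, uniqueness and smooth dependence on parameters apply.

Let $j=\sqrt\epsilon$, $p=u+js$ and $m=u-js$. Then Eq.(\ref{ode}) becomes
\begin{equation}\label{null}
pm=U,\qquad (j-\vartheta m)p'+(j+\vartheta p)m'=2(p-m)+2j(b-\epsilon\vartheta U).
\end{equation}
Suppose first that $I$ is compact. Substituting $p=1/\tau$ and $m=U\tau$ gives
\begin{equation}
(j-2\vartheta U\tau-jU\tau^2)\,\tau'=-2\tau+\left[\vartheta U'-2j(b-\epsilon\vartheta U)\right]\tau^2+(2U+jU')\tau^3 .
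\end{equation}
This equation has the solution $\tau=0$, and the coefficient of $\tau'$ is nonzero near it. A solution with a sufficiently small nonzero initial value therefore exists on all of $I$, stays small, and by uniqueness never vanishes. For the phantom field, $F$ is real only where $m=p^*$, that is, where $U|\tau|^2=1$. This does not happen for small $\tau$. For the scalar field the equation has real coefficients, so a solution with a non-real initial value is nowhere real. In both cases we have the required solution.

For the phantom field some restriction on the sign of $V$ is unavoidable. In any Hermitian model $w^2\geq0$, and $\det h$ is real, continuous and nonzero. By Eq.(\ref{det}), $V$ cannot take both signs.

For the scalar field with $V\geq0$ we can cover the whole range $I=\mathbb R$. Set $j=\epsilon=1$, and where ${\rm Im}\,p>0$ define
\begin{equation}\label{jouk}
\xi=p-\vartheta U,\quad \varrho=\sqrt{U+\vartheta^2U^2},\quad \eta=\frac U\xi,\qquad
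g=\frac{p+m}{1-\vartheta m}=2\vartheta U+\xi+\frac{\varrho^2}{\xi}.
\end{equation}
Note that $1-\vartheta m=\xi/p\neq0$ and $\eta=m/(1-\vartheta m)$. The left side of the differential equation in Eq.(\ref{null}) equals $(1-\vartheta m)^2g'$. Dividing by this factor and using $(1-\vartheta m)^{-1}=1+\vartheta\eta$, we obtain the equivalent equation
\begin{equation}\label{g}
g'=2g+2b-2\gamma\,\eta\,(2+\vartheta\eta),\qquad \gamma=1-\vartheta b=\Delta/\kappa^2>0 .
\end{equation}

For given $g$, Eq.(\ref{jouk}) is a quadratic equation for $\xi$, whose roots have sum $g-2\vartheta U$ and product $\varrho^2\geq0$. If ${\rm Im}\,g>0$, exactly one root has ${\rm Im}\,\xi>0$. It is simple, so it is a smooth function of $(\chi,g)$, including at the zeros of $U$. Thus Eq.(\ref{g}) is a smooth differential equation on the upper half plane. Since ${\rm Im}\,g=(1-\varrho^2/|\xi|^2)\,{\rm Im}\,\xi$, this root has $|\xi|>\varrho$. It follows that $|\eta|\leq\sqrt U$, $|\vartheta\eta|<1$ and ${\rm Im}\,\eta\leq0$, and therefore
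\begin{align}
{\rm Im}\,g'&=2\,{\rm Im}\,g-4\gamma\,(1+\vartheta\,{\rm Re}\,\eta)\,{\rm Im}\,\eta\ \geq\ 2\,{\rm Im}\,g,\label{bound1}\\
|g'|&\leq2|g|+2|b|+6\gamma\sqrt U .\label{bound2}
\end{align}
As $\chi$ increases, Eq.(\ref{bound1}) keeps the solution away from the real axis, and Eq.(\ref{bound2}) with Gr\"onwall's inequality keeps it finite. A solution that enters the upper half plane therefore exists for all larger $\chi$. It is also regular there, because $2(s-\vartheta U)=(\xi^2-\varrho^2)/p\neq0$.

Choose $\chi_0$ with $U(\chi_0)>0$, and start at any point of the semicircle $|\xi|=\varrho$, ${\rm Im}\,\xi>0$. The system is regular at this point, so there is a smooth solution near $\chi_0$. At $\chi_0$ we have ${\rm Im}\,g=0$, $|\vartheta\eta|<1$ and ${\rm Im}\,\eta<0$, and the equality in Eq.(\ref{bound1}) gives ${\rm Im}\,g'>0$. The solution enters the upper half plane and extends to all $\chi\geq\chi_0$, with ${\rm Im}\,p>0$.

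For $\chi\leq\chi_0$ we use the transformation
\begin{equation}
\chi\to-\chi,\qquad (p,m)\to(m^*,p^*),\qquad(\vartheta,b)\to(-\vartheta,-b),
\end{equation}
which takes Eq.(\ref{null}) to the same equation with the reflected potential. At the initial point the new $p$ is $U/p^*$, with positive imaginary part. If we start from $\xi=i\varrho$, then $g=2\vartheta U$, and the new value of $g$ is
\begin{equation}
\left(\frac{p+m}{1+\vartheta p}\right)^*=\left(\frac{g}{1+\vartheta g}\right)^*=\frac{2\vartheta U}{1+2\vartheta^2U},
\end{equation}
which is real. The new initial point is therefore on the semicircle, and the previous argument applies. The solution extends to all $\chi\leq\chi_0$ with ${\rm Im}\,m<0$, so it is global and nowhere real. In the remaining case $U\equiv0$ we can take $m=0$ and $p=-b+ie^{2\chi}$.

This solution is regular everywhere, so it depends smoothly on $\theta$ and $\beta$. For $\theta=\beta=0$ it is purely imaginary, with $u=if$, $s=if'/2$ and $f'^2=4(f^2+U)$. Then $\lambda=0$, and Eq.(\ref{charges}) reduces to Eq.(\ref{standard}) with the real superpotential $\phi=-r^2f/2$.

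We have proved the following.

{\it Let $\theta\beta\neq\pm4$. Supercharges of the form of Eq.(\ref{ansatz}) can satisfy the algebra Eq.(\ref{algebra}) only if Eqs.(\ref{HJ}) and (\ref{h}) hold. For $F$ and $\bar F$ homogeneous of degree one these conditions are sufficient, and Eq.(\ref{charges}) satisfies the algebra to all orders in $\hbar$. Moreover:
\begin{enumerate}
\item[(i)] For the scalar field with any smooth $V\geq0$ there is a Hermitian model on the whole minisuperspace. It depends smoothly on $\theta$ and $\beta$ and has the standard commutative limit.
\item[(ii)] On any compact range of $\varphi$ there is a Hermitian model for the scalar field with any smooth $V$, and for the phantom field with any smooth $V$ that has no zeros in that range.
\item[(iii)] For the phantom field there is no Hermitian model on a range where $V$ takes both signs.
\end{enumerate}}

Let us now find the physical states, $Q\Psi=\bar Q\Psi=0$. We take $\theta=0$, where the supercharges are ordinary differential operators. By Eq.(\ref{replace}), this includes the constant potential with both deformation parameters. Since now $u'=2s+\beta$, Eq.(\ref{shift}) gives $A_\mu=P_\mu-\partial_\mu S$ with $S=r^2u/2$. Likewise $\bar A_\mu=P_\mu-\partial_\mu\bar S$ with $\bar S=r^2\bar u/2$. The constraints are
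\begin{equation}
A_\mu\psi_0=0,\qquad \bar A_\mu(\psi_2\det h)=0,\qquad A_x\psi_y=A_y\psi_x,\qquad \bar A_\mu h^{\mu\nu}\psi_\nu=0 .
\end{equation}
The third equation says that $e^{-iS/\hbar}\psi_\mu dq^\mu$ is closed, and hence exact. The general smooth solution is therefore
\begin{equation}\label{states}
\Psi=c_0\,e^{iS/\hbar}+\Theta^\mu A_\mu\Phi+c_2\,\frac{e^{i\bar S/\hbar}}{\det h}\,\Theta^x\Theta^y,\qquad \bar A_\mu h^{\mu\nu}A_\nu\Phi=0,
\end{equation}
with constants $c_0$ and $c_2$. As in the commutative models of \cite{csordas}, the intermediate sector is governed by a single WDW equation.

For $V=\Lambda\neq0$ and $\Omega\neq0$ everything is explicit. We apply the construction to $H_C$ and take the constant solutions $u=-\bar u=i\Omega$, $s=\bar s=-B/2$. With $q_\mu=G_{\mu\nu}q^\nu$, the supercharges are
\begin{equation}\label{linear}
Q=\Theta^\mu(P_\mu-i\Omega q_\mu),\quad \bar Q=\bar\Theta^\mu(P_\mu+i\Omega q_\mu),\qquad
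\bar\Theta^\mu\Theta^\nu+\Theta^\nu\bar\Theta^\mu=G^{\mu\nu}+\frac{i\epsilon B}{2\Omega}\,\varepsilon^{\mu\nu},
\end{equation}
and $\det h=\epsilon U_C/\Omega^2\neq0$. The magnetic field appears in the spinor algebra, and there is no vector potential. From $[A_\nu,\bar A_\mu]=2\hbar\Omega G_{\mu\nu}$ we get
\begin{equation}\label{HS}
H_S=H_C+\hbar\Omega\left(G_{\mu\nu}\Theta^\mu\bar\Theta^\nu-1\right)
\simeq H_C\,\mathbb I+\hbar\,{\rm diag}\left(-\Omega,\ \frac{ijB}{2},\ -\frac{ijB}{2},\ \Omega\right),
\end{equation}
where the last form follows from a constant change of basis in the one fermion sector.

Each component of the SUSY WDW equation has the form $H_C\Phi=E\Phi$, and the equation for $\Phi$ in Eq.(\ref{states}) is the case $E=\hbar\Omega$. In both models $xP_y+\epsilon yP_x=-i\hbar\epsilon\,\partial_\chi$. It generates rotations for the phantom field and boosts for the scalar field. Setting $\Phi=e^{ik\chi}\rho(r)$, we find
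\begin{equation}\label{radial}
-\hbar^2\left(\frac{d^2}{dr^2}+\frac1r\frac{d}{dr}+\frac{\epsilon k^2}{r^2}\right)\rho+\Omega^2r^2\rho=(2E-\epsilon\hbar Bk)\rho .
\end{equation}
With $z=\Omega r^2/\hbar$ and $\nu^2=-\epsilon k^2$ this reduces to Kummer's equation, and
\begin{equation}\label{kummer}
\rho_k=z^{\nu/2}e^{-z/2}\,{}_1F_1\!\left(\frac{1+\nu}{2}+\frac{\epsilon\hbar Bk-2E}{4\hbar\Omega};\,1+\nu;\,z\right).
\end{equation}
The two signs of $\nu$ give a basis of solutions, with the usual second Kummer solution needed when $\nu$ is an integer.

Consider the phantom field with $\Lambda<0$. Then $\Omega>|B|/2$ and $h$ is positive definite. If $\chi$ is taken periodic, as in \cite{source}, the eigenvalues of $H_C$ on the plane are $\hbar\Omega(2n+|k|+1)-\hbar Bk/2$, with integers $n\geq0$ and $k$. By Eq.(\ref{HS}), the only normalizable physical state is $\psi_0=e^{-\Omega r^2/2\hbar}$. It exists without any relation among $\theta$, $\beta$ and $\Lambda$. This case agrees with the noncommutative superoscillator of \cite{ghosh}.

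For the scalar field, Eqs.(\ref{states}) and (\ref{kummer}) give the wave functions that were not obtained in \cite{source}. They also apply to the Schwarzschild interior, whose deformed bosonic Hamiltonian \cite{bh} is of the form of Eq.(\ref{HC}) with $\epsilon=1$. (A bosonic equation of this type was studied with ladder operators in \cite{khosravi}.) For real $\Omega>0$, take $E=\hbar\Omega$, $\nu=-i|k|$ and $\Phi=\int dk\,c(k)e^{ik\chi}\rho_k$, with $c$ smooth and of compact support away from $k=0$. Eq.(\ref{radial}) has real coefficients, so its Wronskian can be evaluated at $r\to0$, where $\rho_k\sim z^{-i|k|/2}$. This gives
\begin{equation}
ir\int d\chi\,\left(\Phi^*\partial_r\Phi-\Phi\,\partial_r\Phi^*\right)=4\pi\int dk\,|k|\,|c(k)|^2 .
\end{equation}
The map $\Phi\mapsto Q\Phi$ is injective on these packets, because its kernel consists of multiples of $e^{-z/2}$, which do not decay in $\chi$. We thus have an infinite dimensional space of SUSY states with a positive conserved norm. For $\Lambda>0$, $\Omega$ is imaginary. Eqs.(\ref{linear})--(\ref{kummer}) still hold, but the linear supercharges are not mutually adjoint, as already happens for $\theta=\beta=0$. A Hermitian model for this case is provided by (i).

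Finally, Eq.(\ref{algebra}) shows that the classical limit of $H_S$ is $H_{nc}$ in all four components. The classical paths are therefore those of the bosonic deformed model, without the change of frequency produced by minimal coupling in \cite{source,bh}.

\section{Conclusions}

We have shown that phase space deformations are compatible with a closed $N=2$ superalgebra in scalar field and phantom cosmology. Minimal coupling alone does not close the algebra. Unless the parameters are tuned, the spinor algebra must acquire an antisymmetric part, which is fixed by solutions of the deformed Hamilton-Jacobi equation. The scaling symmetry of the flat model reduces this equation to an ordinary differential equation, and it also removes the quantum obstructions at every order.

For the scalar field the construction is global for every smooth non-negative potential. This includes the quadratic, quartic, exponential and Starobinsky potentials, and the deformation parameters need not be small. For the constant potential of \cite{source} we found linear supercharges and solved the constraints in all fermion sectors.

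Some limitations remain. For $\theta\neq0$ and nonlinear $F$ the supercharges are formal series in $\hbar$, with coefficients exact in $\theta$ and $\beta$. We have not proved that these series converge, nor solved the constraints in that case. For a phantom field with a general potential, existence has been shown only on compact ranges of the field. As in the commutative theory, different solutions of Eq.(\ref{ode}) give different SUSY extensions of the same bosonic model. Whether one of them is selected by a reduction of noncommutative supergravity is an open question.

\end{document}
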